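\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dist}{dist}

\title[Contact orders and the Kobayashi pseudodistance]{Contact orders and Campana's formula for the Kobayashi pseudodistance}
\author{Claude}
\date{Autonomous unpublished manuscript}

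\begin{document}

\begin{abstract}
Campana conjectured that the Kobayashi pseudodistance of a projective manifold is the pullback of that of the orbifold base of its core. We give a threefold, and also a simply connected manifold, for which this fails on every birational model. For fibrations in abelian varieties we prove a corrected formula, in which Abramovich's firmament replaces the orbifold base.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\begin{problem}\label{prob}
Given a complex projective manifold $X$, compute its Kobayashi pseudodistance $d_X$ on the base of the core of $X$.
\end{problem}

The core, constructed by Campana \cite{Cam04}, is the unique rational fibration on $X$ that is of general type and has special general fibres. Problem \ref{prob} and related questions are treated in \cite{BL00, Cam04, Cam05, CW09, Rou10, Cam11}; we discuss this work in \S\ref{ss:context}.

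Campana proposed an answer in terms of the multiple fibres of the core. We disprove his formula. We then establish a different one for fibrations in abelian varieties.

\subsection{Campana's formula}

A \emph{fibration} is a surjective morphism $f\colon X\to Y$ of projective manifolds with connected fibres. A \emph{model} of $f$ is a fibration $f'\colon X'\to Y'$ together with birational maps $\alpha\colon X'\dashrightarrow X$ and $\beta\colon Y'\dashrightarrow Y$ such that $f\alpha=\beta f'$. Models of a rational fibration are defined in the same way.

\begin{definition}\label{def:orbifold}
Let $f\colon X\to Y$ be a fibration and $E\subseteq Y$ a prime divisor. Consider the coefficients in $f^*E$ of the components that dominate $E$. Write $m_f(E)$ for their minimum and $m_f^*(E)$ for their greatest common divisor. The \emph{orbifold base} of $f$ is $(Y,\Delta_f)$, where
\[
\Delta_f=\sum_E\Big(1-\frac1{m_f(E)}\Big)E.
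\]
Let $h\colon\DD\to Y$ be a holomorphic disc not contained in the support of $\Delta_f$. It is an \emph{orbifold disc} if, for each component $E$ of $\Delta_f$, every nonzero coefficient of $h^*E$ is at least $m_f(E)$. We call an orbifold disc \emph{divisible} if these coefficients are also divisible by $m_f^*(E)$.

Let $d_{(Y,\Delta_f)}$ be the largest pseudodistance on $Y$ for which all orbifold discs are $1$-Lipschitz. Define $d^*_{(Y,\Delta_f)}\geq d_{(Y,\Delta_f)}$ likewise, using only divisible orbifold discs.
\end{definition}

\begin{conjecture}[{Campana, \cite[\S9]{Cam04}, \cite[\S13]{Cam11}}]\label{conj}
The core of a projective manifold has a model $f'\colon X'\to Y'$ with
\[
d_{X'}={f'}^*d_{(Y',\Delta_{f'})}.
\]
\end{conjecture}

Campana works with neat models. We allow any model, which only weakens the statement.

\begin{theorem}[{\S\ref{ss:threefold}}]\label{thm:threefold}
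There is a smooth projective threefold $X$ whose core is a flat elliptic fibration $f\colon X\to Y=\PP^1\times\PP^1$ with the following properties.
\begin{enumerate}
\item\label{it:positive} If $f(x)\neq f(x')$, then $d_X(x,x')>0$.
\item\label{it:fails} For every model $f'\colon X'\to Y'$ of $f$, we have $d_{X'}\neq {f'}^*d_{(Y',\Delta_{f'})}$.
\item\label{it:open} If $Y'\dashrightarrow Y$ is a morphism, then $d_{(Y',\Delta_{f'})}$ vanishes on a pair of points with distinct images in $Y$, and $d_{X'}>{f'}^*d_{(Y',\Delta_{f'})}$ on a nonempty Euclidean open subset of $X'\times X'$.
\end{enumerate}
In particular, Conjecture \ref{conj} is false.
\end{theorem}

By \eqref{it:open}, it does not help to blow up further and discard a Zariski closed subset. The threefold has $m_f^*=m_f$, and an \'etale cover removes its multiple fibres, so one might hope to rescue the formula with divisibility conditions or with covers. The next result excludes both.

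\begin{theorem}[{\S\ref{ss:simplyconnected}}]\label{thm:simplyconnected}
There is a simply connected projective manifold $X$ of dimension $18$ whose core is a fibration over $\PP^1\times\PP^1$ satisfying \eqref{it:positive}--\eqref{it:open}. For this fibration, \eqref{it:fails} and \eqref{it:open} also hold with $d^*_{(Y',\Delta_{f'})}$, or any smaller pseudodistance, in place of $d_{(Y',\Delta_{f'})}$.
\end{theorem}

In both examples the orbifold base is $(Y,\frac12D)$ for an explicit curve $D$. An orbifold disc may therefore meet $D$ with contact order $3$, whereas the image of a disc in $X$ never has contact order $3$ with a component of $D$. We choose $D$ so that a rational curve meets it with order $3$ at every point of intersection.

\subsection{A corrected formula}

The examples show that one must remember all the contact orders that lift, and not only their minimum and their greatest common divisor.

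\begin{definition}\label{def:firm}
Let $f\colon X\to Y$ be a fibration that is smooth over a dense Zariski open subset $U\subseteq Y$. A holomorphic disc $h\colon\DD\to Y$ is \emph{firm} if it meets $U$ and lifts to $X$ near every point of $\DD$. Let $d_f$ be the largest pseudodistance on $U$ such that
\[
d_f(h(a),h(b))\leq d_\DD(a,b)
\]
for all firm discs $h$ and all $a,b\in h^{-1}(U)$.
\end{definition}

\begin{theorem}[{\S\ref{s:abelian}}]\label{thm:abelian}
Let $f\colon X\to Y$ be a fibration whose general fibre is birational to an abelian variety. For every sufficiently small $U$, we have $d_X=f^*d_f$ on $f^{-1}(U)$.
\end{theorem}

Every fibration has a toroidal model \cite[Theorem 2.1]{AK00}. If $f$ is toroidal, the contact orders with the boundary of an arc in $Y$, not contained in the boundary, form an integral point of the cone complex of $Y$. The \emph{firmament} $\Gamma_f$ is the image of the set of integral points of the cone complex of $X$ \cite[\S2.4]{Abr09}.

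\begin{corollary}[{\S\ref{s:abelian}}]\label{cor:firmament}
Suppose in addition that $f$ is toroidal. Then a disc meeting $U$ is firm if and only if its contact orders at every point lie in $\Gamma_f$. Hence the toroidal embedding $Y$ and the firmament $\Gamma_f$ determine $d_X$ over $U$.
\end{corollary}

\subsection{Context and state of the art}\label{ss:context}

Conjecture \ref{conj} is one part of Campana's picture. He also predicts that $d_X$ vanishes exactly when $X$ is special, and that an orbifold of general type is hyperbolic on a dense Zariski open subset. Our results do not settle these two predictions. Nor do we know whether Theorem \ref{thm:abelian} holds for arbitrary special fibres.

Buzzard and Lu \cite{BL00} studied elliptic surfaces by removing the multiple fibres with a base change and constructing sections over an open Riemann surface. The proof of Theorem \ref{thm:abelian} follows the same pattern. Campana and Winkelmann \cite{CW09} developed the Kobayashi pseudodistance of an orbifold in two versions, one with inequalities and one with divisibility conditions on contact orders. They also proved a Brody theorem for orbifolds, whose method we use in Proposition \ref{prop:hyperbolic}.

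The closest earlier result that we know of is due to Rousseau \cite{Rou10}, who showed that these two versions can differ on an orbifold surface. That statement concerns one fixed orbifold. To contradict Conjecture \ref{conj}, the orbifold must be the base of a core, and the discrepancy must survive every birational modification, although modifications introduce new multiplicities. Theorem \ref{thm:threefold} achieves this, and in Theorem \ref{thm:simplyconnected} divisibility does not account for the discrepancy at all.

Fibres with $m_f>1$ and $m_f^*=1$ were constructed for families of curves in \cite{Cam05} and for families of Enriques and K3 surfaces in \cite{BCJW}. Ours come from the classical normic form $\sum_j t^jx_j^d$. The insight that the orbifold base records only part of the condition for lifting arcs, and the word ``firm'', are Abramovich's \cite{Abr09}. Corollary \ref{cor:firmament} uses the lifting criterion proved by Herr, Mehidi, Pieropan and Poiret \cite{HMPP}.

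\subsection*{Conventions}

We work over $\CC$, and manifolds are connected. We write $\DD_R=\{|z|<R\}$ and $\DD=\DD_1$. Their Kobayashi distances are the Poincar\'e distances. We freely use that the Kobayashi pseudodistance is continuous, does not increase under holomorphic maps, and vanishes on $\PP^1$ and on complex tori \cite{Kob98}.

An \emph{arc} in $Y$ is a germ of a holomorphic map $h\colon(\CC,0)\to Y$. Its \emph{contact order} with an effective divisor $E$ is the order of vanishing at $0$ of the pullback of a local equation of $E$. It lies in $\NN\cup\{\infty\}$, where $0\in\NN$. The contact orders of a disc are those of its germs.

\section{Contact orders and multiplicities}

In this section we translate statements about arcs into statements about all models of a fibration. Two standard facts allow us to move between models.

\begin{lemma}\label{lem:arcs}
Let $X_1\to Y$ and $X_2\to Y$ be morphisms of projective manifolds, with $X_1$ and $X_2$ birational over $Y$. An arc in $Y$ lifts to $X_1$ if and only if it lifts to $X_2$.
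\end{lemma}

\begin{proof}
By Hironaka's theorem, $X_1\dashrightarrow X_2$ becomes a morphism after a sequence of blowups with smooth centres. It suffices to lift arcs along one such blowup. An arc that is not contained in the centre lifts by properness. An arc in the centre lifts because the exceptional divisor is a projective bundle over the centre.
\end{proof}

\begin{lemma}\label{lem:rational}
Let $\alpha\colon X'\dashrightarrow X$ be a rational map of projective manifolds. If $\alpha$ is defined at $x$ and $x'$, then $d_{X'}(x,x')\geq d_X(\alpha(x),\alpha(x'))$.
\end{lemma}

\begin{proof}
The indeterminacy locus has codimension at least two. Removing an analytic subset of codimension at least two from a complex manifold does not change the Kobayashi pseudodistance between the remaining points \cite[Theorem 3.2.19]{Kob98}.
\end{proof}

\begin{lemma}\label{lem:multiplicity}
Let $f\colon X\to Y$ be a fibration, $E\subseteq Y$ a prime divisor, and $k\geq1$ an integer. Suppose that through a general point of $E$ there is an arc that has contact order $k$ with $E$ and lifts to $X$. Then $m_f(E)\leq k$, and $m_f^*(E)$ divides $k$.
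\end{lemma}

\begin{proof}
Over a general point of $E$, every component $G_j$ of $f^*E$ that meets the fibre dominates $E$. Let $m_j$ be the coefficient of $G_j$, and let $a_j$ be the contact order of the lifted arc with $G_j$. Both claims follow from $k=\sum_j m_ja_j$.
\end{proof}

Recall that $f$ is \emph{of general type} if $K_{Y'}+\Delta_{f'}$ is big for every model $f'\colon X'\to Y'$. We use two theorems of Campana. A manifold of Kodaira dimension zero is special \cite[Theorem 5.1]{Cam04}. A fibration of general type with special general fibres is the core of its source, up to birational equivalence \cite[\S\S3, 5]{Cam04}.

\begin{proposition}\label{prop:core}
Let $f\colon X\to Y$ be a fibration whose general fibre has Kodaira dimension zero. Let $D\subseteq Y$ be a reduced simple normal crossings divisor with $K_Y+\frac12D$ big. If no arc in $X$ has contact order $1$ with $f^*D$, then $f$ is the core of $X$.
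\end{proposition}

\begin{proof}
Let $f'\colon X'\to Y'$ be a model. We must show that $K_{Y'}+\Delta_{f'}$ is big. Choose a projective manifold $Y''$ with birational morphisms $\mu\colon Y''\to Y'$ and $\nu\colon Y''\to Y$ resolving $\beta$. The $\QQ$-divisor $B=\mu_*\nu^*(K_Y+\frac12D)$ is big.

Let $E\subseteq Y'$ be a prime divisor. Put $m=m_{f'}(E)$ and $e=\ord_E(D)$, and let $A$ be the log discrepancy of $E$ over $Y$. For compatible canonical divisors, the coefficient of $E$ in $K_{Y'}+\Delta_{f'}-B$ is
\begin{equation}\label{eq:coefficient}
A-\frac e2-\frac1m.
\end{equation}
We have $A\geq1$ because $Y$ is smooth, and $A\geq e$ because $(Y,D)$ is log canonical. If $e=0$, then \eqref{eq:coefficient} is nonnegative.

Suppose $e>0$. Choose a component $G$ of ${f'}^*E$ that dominates $E$ and has coefficient $m$. The map $\alpha$ is defined at a general point of $G$. It sends an arc transverse to $G$ at such a point to an arc of contact order $me$ with $f^*D$. Hence $me\geq2$, and \eqref{eq:coefficient} is at least $e/2-1/m\geq0$. Thus $K_{Y'}+\Delta_{f'}-B$ is effective.
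\end{proof}

\section{Two families of discs}\label{s:discs}

We now construct the common base of the counterexamples and compare discs that avoid contact order $3$ with discs that use it. Put $N=30$, and let $Y=\PP^1\times\PP^1$ have coordinates $(w,z)$. Define
\[
\psi(w)=\frac{2w^N+3}{w^N+1},\qquad
g(\zeta)=\Big(\frac{\zeta-1}{\zeta-2}\Big)^3,\qquad
\varphi(z)=g(z^N).
\]
Let $D_1=\{w^N=1\}$. Let $D_2=\{\psi(w)=\varphi(z)\}$ be the pullback of the diagonal under $\psi\times\varphi$. Set $D=D_1+D_2$. Then
\[
\OO(D_1)=\OO(30,0),\qquad \OO(D_2)=\OO(30,90),
\]
so $K_Y+\frac12D$ has bidegree $(28,43)$ and is ample.

\begin{lemma}\label{lem:geometry}
The divisors $D_1$ and $D_2$ are smooth and meet transversally. Every curve $\{w\}\times\PP^1$ meets $D_2$ in a finite set. At least $30$ of these points have intersection multiplicity $1$ or $3$.
\end{lemma}

\begin{proof}
The critical values of $\psi$ are $2$ and $3$. Those of $\varphi$ are $0$, $\infty$, $\frac18$ and $1$. These sets are disjoint, so $D_2$ is smooth.

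The intersection of $D_2$ with $\{w\}\times\PP^1$ is the fibre of $\varphi$ over $a=\psi(w)$, counted with multiplicities. On $D_1$ we have $a=\frac52$, which is not a critical value of $\varphi$. This gives transversality. If $a\in\{0,\infty\}$, the fibre consists of $N$ points of multiplicity $3$. Otherwise $g^{-1}(a)$ consists of three distinct points. At least one differs from $0$ and $\infty$, and it contributes $N$ points of multiplicity $1$.
\end{proof}

Fix a Hermitian metric on $Y$, with distance function $\dist$. Call a holomorphic map from a Riemann surface to $Y$ \emph{admissible} if none of its contact orders with $D_1$ or with $D_2$ equals $1$ or $3$. Infinite contact orders are allowed.

\begin{proposition}\label{prop:hyperbolic}
There is $c>0$ such that every admissible disc $h\colon\DD\to Y$ satisfies
\[
c\,\dist(h(a),h(b))\leq d_\DD(a,b)\qquad\text{for all }a,b\in\DD.
\]
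\end{proposition}

\begin{proof}
We first show that an admissible map $h=(h_1,h_2)\colon\CC\to Y$ is constant. By Nevanlinna's ramification theorem \cite[Chapter 2]{Hay64}, for a nonconstant meromorphic function on $\CC$ there are at most four values with no simple preimage. If $h_1$ were nonconstant, none of the $30$ roots of $w^N=1$ would have a simple preimage. So $h_1$ is a constant $w$. If $h_2$ were nonconstant, none of the points of $\{w\}\times\PP^1$ with multiplicity $1$ or $3$ in Lemma \ref{lem:geometry} would have a simple preimage. So $h_2$ is constant too.

Next, a locally uniform limit of admissible maps is admissible. Indeed, by Hurwitz's theorem, a finite contact order of the limit with $D_i$ is a sum of contact orders of a nearby map with $D_i$. The set $\NN\setminus\{1,3\}$ is closed under addition.

Suppose the norms $\|h'(0)\|$ of admissible discs were unbounded. As $Y$ is compact, Brody's reparametrization lemma \cite{Bro78} would give maps $\DD_{R_n}\to Y$, with $R_n\to\infty$, converging locally uniformly to a nonconstant map $\CC\to Y$. Each of them is an admissible disc precomposed with an injective holomorphic map, so it is admissible. This contradicts the two preceding paragraphs.

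Thus $\|h'(0)\|$ is bounded. Admissibility is preserved by automorphisms of $\DD$, so the derivative of $h$ is uniformly bounded with respect to the Poincar\'e metric. Integrating along geodesics proves the claim.
\end{proof}

Fix $w_0$ with $w_0^N=-\frac32$, so that $\psi(w_0)=0$. The rational curve
\[
C=\{w_0\}\times\PP^1
\]
misses $D_1$ and meets $D_2$ only with multiplicity $3$. Blowing up points of $C$ can destroy this property. The next proposition moves large discs in $C$ away from the centres of any blowups while keeping the triple contacts.

\begin{proposition}\label{prop:triple}
Let $\Sigma\subseteq Y$ be finite and let $R>0$. For all sufficiently small $\epsilon\neq0$ there is a holomorphic map
\[
h_\epsilon\colon\DD_R\to Y\setminus(\Sigma\cup D_1)
\]
whose nonzero contact orders with $D_2$ all equal $3$. Moreover, $h_\epsilon(z)\to(w_0,z)$ uniformly as $\epsilon\to0$.
\end{proposition}

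\begin{proof}
Let $T_\epsilon$ be the quadratic Taylor polynomial of $g$ at $1+\epsilon$:
\[
T_\epsilon(\zeta)=\sum_{k=0}^2\frac{g^{(k)}(1+\epsilon)}{k!}(\zeta-1-\epsilon)^k.
\]
Its coefficients are holomorphic in $\epsilon$, and $T_0=0$. Since $\psi$ is unramified at $w_0$, it has a local inverse $\sigma$ with $\sigma(0)=w_0$. For small $\epsilon$, set
\[
h_\epsilon(z)=\big(\sigma(T_\epsilon(z^N)),\,z\big),\qquad z\in\DD_R.
\]
These maps converge as claimed, and they miss $D_1$ when $\epsilon$ is small.

Near $\{w_0\}\times\CC$, an equation for $D_2$ is $(\zeta-1)^3-\psi(w)(\zeta-2)^3$, where $\zeta=z^N$. Its pullback under $h_\epsilon$ is
\[
(\zeta-1)^3-T_\epsilon(\zeta)(\zeta-2)^3=(\zeta-1-\epsilon)^3\,V_\epsilon(\zeta).
\]
Here $V_\epsilon$ is a polynomial of degree at most two, because $g-T_\epsilon$ vanishes to order at least three at $1+\epsilon$. Its coefficients are continuous in $\epsilon$, and $V_0=1$. For small $\epsilon$ it therefore has no zero with $|\zeta|\leq R^N$. The roots of $z^N=1+\epsilon$ are simple, so every nonzero contact order is $3$.

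Finally, $h_\epsilon$ passes through $(w_1,z_1)\in\Sigma$ only if $z_1\in\DD_R$ and $\sigma(T_\epsilon(z_1^N))=w_1$. We have
\[
\frac{\partial}{\partial\epsilon}T_\epsilon(\zeta)=\frac12\,g'''(1+\epsilon)(\zeta-1-\epsilon)^2,\qquad g'''(1)=-6.
\]
Thus $\epsilon\mapsto\sigma(T_\epsilon(z_1^N))$ is a nonconstant holomorphic function. It differs from $w_1$ on a punctured neighbourhood of $0$.
\end{proof}

\section{The counterexamples}

We keep the notation of Section \ref{s:discs}. Theorems \ref{thm:threefold} and \ref{thm:simplyconnected} both follow from a criterion that involves only arcs.

\begin{proposition}\label{prop:criterion}
Let $f\colon X\to Y$ be a fibration whose general fibre has Kodaira dimension zero. Assume the following.
\begin{enumerate}[label=(\alph*), ref=(\alph*)]
\item\label{it:a} Every arc in $Y$ that lifts to $X$ is admissible.
\item\label{it:b} Every arc in $Y$ whose contact orders with $D_1$ and $D_2$ are finite and even lifts to $X$.
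\end{enumerate}
Then $f$ is the core of $X$, and it satisfies \eqref{it:positive}--\eqref{it:open} of Theorem \ref{thm:threefold}. Assume moreover:
\begin{enumerate}[label=(\alph*), ref=(\alph*), resume]
\item\label{it:c} Every arc in $Y$ whose contact orders with $D_1$ and $D_2$ are finite multiples of $5$ lifts to $X$.
\end{enumerate}
Then \eqref{it:fails} and \eqref{it:open} hold with $d_{(Y',\Delta_{f'})}$ replaced by any pseudodistance bounded above by $d^*_{(Y',\Delta_{f'})}$.
\end{proposition}

\begin{proof}
By \ref{it:a}, Lemma \ref{lem:geometry} and Proposition \ref{prop:core}, the fibration $f$ is the core. Every disc in $X$ projects to an admissible disc. Proposition \ref{prop:hyperbolic} and the definition of $d_X$ give
\[
d_X(x,x')\geq c\,\dist(f(x),f(x')),
\]
which proves \eqref{it:positive}. Now fix a model $f'\colon X'\to Y'$. By Lemma \ref{lem:rational},
\begin{equation}\label{eq:lower}
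d_{X'}(x,x')\geq c\,\dist(f\alpha(x),f\alpha(x'))
\end{equation}
wherever $\alpha$ is defined.

\emph{Suppose that $\beta$ is not defined at a point $p\in Y'$.} By Zariski's main theorem, the graph of $\beta$ contains points $(p,a)$ and $(p,b)$ with $a\neq b$. Choose a dense Zariski open subset of $Y'$ on which $\beta$ is defined and which lies in the image of the domain of $\alpha$. It contains sequences $y_n,y_n'\to p$ with $\beta(y_n)\to a$ and $\beta(y_n')\to b$. Lift them to the domain of $\alpha$, and pass to subsequences converging to points $x,x'\in X'$. Then $f'(x)=f'(x')=p$, while \eqref{eq:lower} and continuity give $d_{X'}(x,x')\geq c\,\dist(a,b)>0$. So $d_{X'}$ is not the pullback of any pseudodistance on $Y'$.

\emph{Suppose that $\beta$ is a morphism.} It is an isomorphism over the complement of a finite set $\Sigma\subseteq Y$, and we regard $Y\setminus\Sigma$ as an open subset of $Y'$. By continuity, \eqref{eq:lower} extends to
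\begin{equation}\label{eq:lower2}
d_{X'}(x,x')\geq c\,\dist(\beta f'(x),\beta f'(x'))\qquad\text{for all }x,x'\in X'.
\end{equation}

Let $E\subseteq Y'$ be a prime divisor meeting $Y\setminus\Sigma$, and let $\gamma$ be an arc transverse to $E$ at a general point. We apply Lemmas \ref{lem:arcs} and \ref{lem:multiplicity}.
\begin{itemize}
\item If $\beta(E)\not\subseteq D$, then $\gamma$ lifts by \ref{it:b}, so $m_{f'}(E)=1$.
\item If $\beta(E)\subseteq D$, then $\gamma(\tau^2)$ lifts by \ref{it:b}, so $m_{f'}(E)\leq2$.
\item Under \ref{it:c}, the arc $\gamma(\tau^5)$ also lifts, so $m^*_{f'}(E)=1$.
\end{itemize}
Consequently the maps $h_\epsilon$ of Proposition \ref{prop:triple}, rescaled to $\DD$, are orbifold discs for $f'$. So are all discs in $Y\setminus(\Sigma\cup D)$. Under \ref{it:c}, all these discs are divisible.

Write $\delta$ for $d_{(Y',\Delta_{f'})}$ or, under \ref{it:c}, for any pseudodistance bounded above by $d^*_{(Y',\Delta_{f'})}$. On a ball in $Y\setminus(\Sigma\cup D)$, it is bounded by the Kobayashi distance of the ball. Hence $\delta$ is continuous on $Y\setminus(\Sigma\cup D)$.

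Choose distinct points $y_i=(w_0,z_i)$ of $C\setminus(\Sigma\cup D)$ with $z_1,z_2\in\CC$. For $R>\max_i|z_i|$ we obtain
\[
\delta(y_1,y_2)=\lim_{\epsilon\to0}\delta(h_\epsilon(z_1),h_\epsilon(z_2))\leq d_{\DD_R}(z_1,z_2).
\]
Letting $R\to\infty$ gives $\delta(y_1,y_2)=0$. By continuity, $\delta<c\,\dist$ on a neighbourhood of $(y_1,y_2)$. With \eqref{eq:lower2}, this proves \eqref{it:open} and completes the proof of \eqref{it:fails}.
\end{proof}

From now on, $s_i$ denotes a section of $\OO(D_i)$ with divisor $D_i$.

\subsection{An elliptic threefold}\label{ss:threefold}

We use the standard quotient construction of multiple elliptic fibres.

\begin{proof}[Proof of Theorem \ref{thm:threefold}]
Both line bundles $\OO(D_i)$ are squares. Let $\widetilde Y\to Y$ be the cover defined by $u_1^2=s_1$ and $u_2^2=s_2$. It is connected, with Galois group $G=(\ZZ/2)^2$, and it is smooth by Lemma \ref{lem:geometry}. Choose an elliptic curve $A$, and let $G\simeq A[2]$ act on it by translations. The diagonal action on $\widetilde Y\times A$ is free, so
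\[
X=(\widetilde Y\times A)/G
\]
is a smooth projective threefold. The map $f\colon X\to\widetilde Y/G=Y$ has connected one-dimensional fibres, so it is a flat fibration. Its general fibre is $A$.

Since $\widetilde Y\times A\to X$ is \'etale, an arc $h$ in $Y$ lifts to $X$ if and only if it lifts to $\widetilde Y$. This happens exactly when $h^*s_1$ and $h^*s_2$ are squares, that is, when each contact order is even or infinite. Thus \ref{it:a} and \ref{it:b} hold, and Proposition \ref{prop:criterion} applies.
\end{proof}

\subsection{A simply connected example}\label{ss:simplyconnected}

To remove the fundamental group, we replace the elliptic curve by Calabi--Yau hypersurfaces.

\begin{lemma}\label{lem:normic}
Let $d\geq2$, and let $t\in\CC\{\tau\}$ be a convergent power series of finite order $n$. The equation
\[
\sum_{j=0}^{d-1}t^jx_j^d=0
\]
has a nonzero solution in $\CC\{\tau\}^d$ if and only if $\gcd(n,d)>1$.
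\end{lemma}

\begin{proof}
If $\gcd(n,d)=1$, the nonzero terms have orders that are distinct modulo $d$, so they cannot cancel. Otherwise put $j=d/\gcd(n,d)$, so that $1\leq j\leq d-1$. The order of $-t^j$ is divisible by $d$, so $-t^j=x_0^d$ for some $x_0$. Take $x_j=1$ and set the remaining coordinates to zero.
\end{proof}

Let $d\in\{6,10\}$. Choose line bundles $L_i$ with $L_i^d=\OO(D_i)$. In the bundle of lines in $\bigoplus_{j=0}^{d-1}L_i^{-j}$, consider the hypersurface
\[
W_i=\Big\{\sum_{j=0}^{d-1}s_i^jx_j^d=0\Big\}.
\]
Put $U=Y\setminus D$. The map $W_1\times_YW_2\to Y$ is smooth over $U$. Each fibre there is a product of two Fermat hypersurfaces of degree $d$ in $\PP^{d-1}$. It is therefore simply connected and has trivial canonical bundle.

Let $X_d$ be a projective resolution of the closure of $(W_1\times_YW_2)|_U$ that is an isomorphism over $U$. We get a fibration $f_d\colon X_d\to Y$ with $\dim X_d=2d-2$.

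\begin{lemma}\label{lem:Xd}
Let $h$ be an arc in $Y$ with contact orders $n_1,n_2$ with $D_1,D_2$. If $h$ lifts to $X_d$, then $\gcd(n_i,d)>1$ whenever $n_i$ is finite. Conversely, if both $n_i$ are finite and satisfy $\gcd(n_i,d)>1$, then $h$ lifts to $X_d$.
\end{lemma}

\begin{proof}
A lift to $X_d$ projects to a lift to each $W_i$, so Lemma \ref{lem:normic} gives the first claim. Under the second hypothesis, the same lemma gives a lift to $W_1\times_YW_2$. The punctured arc lies over $U$, so it lifts to $X_d$, and this lift extends over $0$ by properness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:simplyconnected}]
Take $X=X_{10}$ and $f=f_{10}$. By Lemma \ref{lem:Xd}, conditions \ref{it:a}, \ref{it:b} and \ref{it:c} of Proposition \ref{prop:criterion} hold. It remains to show that $X$ is simply connected.

The map $f^{-1}(U)\to U$ is a topological fibre bundle with simply connected fibres. Hence there is a surjection
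\[
\pi_1(U)\simeq\pi_1(f^{-1}(U))\longrightarrow\pi_1(X).
\]
As $Y$ is simply connected, $\pi_1(U)$ is normally generated by meridians of the components of $D$. Represent such a meridian $\mu$ by a small circle in an arc $\gamma$ transverse to $D$ at a smooth point. For $k=2$ and $k=5$, the arc $\gamma(\tau^k)$ lifts to $X$, so $\mu^k$ has trivial image in $\pi_1(X)$. Thus $\mu$ has trivial image.
\end{proof}

\begin{example}
The fibrations $f_6$ and $f_{10}$ have the same multiplicities on $Y$. By Lemmas \ref{lem:multiplicity} and \ref{lem:Xd}, both have $m=2$ and $m^*=1$ along $D$, and $m=1$ elsewhere. Both are cores, by Proposition \ref{prop:core}.

Their Kobayashi pseudodistances nevertheless behave differently. On the affine part of $C$, the section $s_1$ is a nonzero constant and $s_2$ is a constant multiple of $(z^N-1)^3$. The equations $x_0^6+s_1x_1^6=0$ and $x_0^6+s_2^2x_2^6=0$ therefore have nonzero polynomial solutions. So $C$ lifts to a rational curve in $X_6$, on which $d_{X_6}$ vanishes. In contrast, $d_{X_{10}}$ separates any two points in different fibres.
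\end{example}

\section{Fibrations in abelian varieties}\label{s:abelian}

Here we prove Theorem \ref{thm:abelian} and Corollary \ref{cor:firmament}. The main step is to pass from local lifts of a disc to a global lift.

\begin{proposition}\label{prop:lift}
Let $f\colon X\to Y$ be a fibration that is smooth over $U$, with abelian varieties as fibres there. If $h\colon\DD\to Y$ is firm and $0<r<1$, then $h|_{\DD_r}$ lifts to $X$.
\end{proposition}

\begin{proof}
Put $\Omega=\DD_r$. The set $T=\Omega\setminus h^{-1}(U)$ is finite. Let $j\colon\Omega\setminus T\to\Omega$ be the inclusion, and let $\mathcal S$ be the sheaf of holomorphic lifts of $h$ on $\Omega$.

The sheaf $\mathcal E=f_*\ker(T_X\to f^*T_Y)$ of vertical vector fields is coherent. Over $U$ it is the bundle of Lie algebras of the fibres. We claim that the coherent analytic sheaf $\mathcal V=h^*\mathcal E$ acts on $\mathcal S$.

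Write a local section of $\mathcal V$ as $\xi=\sum_i a_i(z)\xi_i$, with $\xi_i$ local sections of $\mathcal E$. For fixed $z$, the vector field $\sum_ia_i(z)\xi_i$ is complete, because $f$ is proper and is constant along its trajectories. Its time-one flow depends holomorphically on $z$. For a local lift $\ell$, set
\[
(\xi\cdot\ell)(z)=\exp\Big(\sum_ia_i(z)\xi_i\Big)(\ell(z)).
\]
This is a holomorphic lift, also at the points of $T$. Away from $T$, it is the translate of $\ell(z)$ by $\xi(z)$ in the fibre over $h(z)$. By continuity, the formula is independent of the presentation of $\xi$ and defines an action.

Let $\mathcal K\subseteq\mathcal V$ consist of the sections whose value at each $z\notin T$ lies in the period lattice. Then $\Lambda=j^{-1}\mathcal K$ is a local system. The quotient $\mathcal A=\mathcal V/\mathcal K$ acts freely on $\mathcal S$, and it acts transitively on the stalks away from $T$.

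Since $h$ is firm, we may choose a germ of a lift at each point of $T$. Let $\mathcal S_0\subseteq\mathcal S$ be the subsheaf of lifts whose germs at the points of $T$ lie in the orbits of the chosen germs. Then $\mathcal S_0$ is an $\mathcal A$-torsor. It suffices to prove that $H^1(\Omega,\mathcal A)=0$.

Cartan's Theorem B gives $H^1(\Omega,\mathcal V)=0$, so $H^1(\Omega,\mathcal A)$ injects into $H^2(\Omega,\mathcal K)$. The quotient $\mathcal K/j_!\Lambda$ is supported on $T$, so $H^2(\Omega,\mathcal K)$ is a quotient of $H^2(\Omega,j_!\Lambda)$. For small punctured discs $\Omega_t^*$ around the points $t\in T$, there is an exact sequence
\[
H^1(\Omega\setminus T,\Lambda)\to\bigoplus_{t\in T}H^1(\Omega_t^*,\Lambda)\to H^2(\Omega,j_!\Lambda)\to H^2(\Omega\setminus T,\Lambda).
\]
The last group vanishes because $\Omega\setminus T$ is homotopy equivalent to a graph. The fundamental group of $\Omega\setminus T$ is free on loops around the points of $T$, so a $1$-cocycle can take arbitrary values on these loops. The first map is therefore surjective, and $H^2(\Omega,j_!\Lambda)=0$.
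\end{proof}

\begin{lemma}\label{lem:lowerfirm}
For any fibration $f\colon X\to Y$ that is smooth over $U$, we have $d_X\geq f^*d_f$ on $f^{-1}(U)$.
\end{lemma}

\begin{proof}
Put $Z=X\setminus f^{-1}(U)$. A disc in $X$ that is not contained in $Z$ projects to a firm disc. Consider a chain of discs between two points outside $Z$. We must modify it so that all its junction points lie outside $Z$, increasing its length arbitrarily little.

Let $\ell\colon\DD\to X$ be a disc of the chain, with marked points $a$ and $b$, and choose $r<1$ close to $1$. Royden's extension theorem \cite{Roy74} says that an embedded disc in a complex manifold of dimension $n+1$ extends, after restriction to $\DD_r$, to an open embedding of $\DD_r\times\DD^n$. Apply it to the graph of $\ell$ in $\DD\times X$, and project to $X$. This gives an open holomorphic map
\[
H\colon\DD_r\times\DD^{\dim X}\to X,\qquad H(z,0)=\ell(z).
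\]
The analytic subset $H^{-1}(Z)$ is proper. So there are arbitrarily small $s$ for which $H(\cdot,s)$ is not contained in $Z$. After moving $a$ and $b$ slightly, their images under $H(\cdot,s)$ lie outside $Z$.

Do this for every disc of the chain. Each resulting gap, including those at the two ends, lies between two points outside $Z$ that are arbitrarily close to a fixed point of $X$. Join them by a linear disc in a fixed coordinate ball around that point. The added lengths tend to zero as the perturbations tend to zero and $r\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:abelian}]
First assume that $f$ is smooth over $U$, with abelian varieties as fibres. Since $d_X$ vanishes on these fibres, its restriction to $f^{-1}(U)$ is $f^*\delta$ for a pseudodistance $\delta$ on $U$. Let $h$ be a firm disc and let $a,b\in h^{-1}(U)$. Proposition \ref{prop:lift} gives
\[
\delta(h(a),h(b))\leq d_{\DD_r}(a,b)
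\]
for all $r<1$ close to $1$. Letting $r\to1$ shows that $\delta\leq d_f$. Lemma \ref{lem:lowerfirm} gives the opposite inequality.

In general, the generic fibre of $f$ is birational over $\CC(Y)$ to its Albanese torsor. A smooth projective model of this torsor is a fibration $f_1\colon X_1\to Y$, birational to $X$ over $Y$, whose general fibre is an abelian variety. Take $U$ so small that $f$ is smooth over $U$ and the first case applies to $f_1$.

Lemma \ref{lem:arcs} gives $d_f=d_{f_1}$. By Lemma \ref{lem:rational}, $d_X$ and $d_{X_1}$ agree on a common dense open subset. So $d_X=f^*d_f$ on a dense open subset of $f^{-1}(U)$. Every disc in $U$ is firm, so $d_f$ is continuous, and the equality extends to $f^{-1}(U)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:firmament}]
Shrink $U$ so that it misses the boundary of $Y$ and no fibre over $U$ lies in the boundary of $X$. Let $h$ be an arc in $Y$ whose punctured germ lies in $U$. View it as a point with values in the strictly henselian discrete valuation ring $\CC\{\tau\}$.

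Suppose that $h$ lifts. Over the fraction field of $\CC\{\tau\}$, the fibre is smooth and geometrically irreducible and has a point. Its points are Zariski dense by the implicit function theorem. By properness, $h$ thus has a lift that is not contained in the boundary of $X$. The contact orders of this lift map to those of $h$, which therefore lie in $\Gamma_f$.

Conversely, a toroidal fibration over $\CC$ is surjective and log smooth. For such a morphism, a point with values in a discrete valuation ring whose generic point avoids the boundary and whose contact orders lie in the firmament lifts \'etale locally \cite[Theorem 4.9 and Corollary 4.13]{HMPP}. As $\CC\{\tau\}$ is strictly henselian, this gives a holomorphic lift of $h$. The last assertion now follows from Theorem \ref{thm:abelian}.
\end{proof}

\begin{example}
For the threefold of \S\ref{ss:threefold}, take $U=Y\setminus D$. A disc meeting $U$ is firm exactly when all its contact orders with $D_1$ and $D_2$ are even. By the proof of Theorem \ref{thm:abelian}, these discs compute $d_X$ over $U$. Conjecture \ref{conj} fails because it also admits the discs of Proposition \ref{prop:triple}.
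\end{example}

\begin{thebibliography}{HMPP25}

\bibitem[Abr09]{Abr09}
D.~Abramovich, \emph{Birational geometry for number theorists}, in: Arithmetic geometry, Clay Math. Proc. \textbf{8}, Amer. Math. Soc., 2009, 335--373.

\bibitem[AK00]{AK00}
D.~Abramovich and K.~Karu, \emph{Weak semistable reduction in characteristic 0}, Invent. Math. \textbf{139} (2000), 241--273.

\bibitem[BCJW24]{BCJW}
F.~Bartsch, F.~Campana, A.~Javanpeykar and O.~Wittenberg, \emph{The Weakly Special Conjecture contradicts orbifold Mordell, and hence the abc conjecture}, arXiv preprint, 2024.

\bibitem[Bro78]{Bro78}
R.~Brody, \emph{Compact manifolds and hyperbolicity}, Trans. Amer. Math. Soc. \textbf{235} (1978), 213--219.

\bibitem[BL00]{BL00}
G.~Buzzard and S.~Lu, \emph{Algebraic surfaces holomorphically dominable by $\CC^2$}, Invent. Math. \textbf{139} (2000), 617--659.

\bibitem[Cam04]{Cam04}
F.~Campana, \emph{Orbifolds, special varieties and classification theory}, Ann. Inst. Fourier \textbf{54} (2004), 499--630.

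\bibitem[Cam05]{Cam05}
F.~Campana, \emph{Fibres multiples sur les surfaces: aspects g\'eom\'etriques, hyperboliques et arithm\'etiques}, Manuscripta Math. \textbf{117} (2005), 429--461.

\bibitem[Cam11]{Cam11}
F.~Campana, \emph{Orbifoldes g\'eom\'etriques sp\'eciales et classification bim\'eromorphe des vari\'et\'es k\"ahl\'eriennes compactes}, J. Inst. Math. Jussieu \textbf{10} (2011), 809--934.

\bibitem[CW09]{CW09}
F.~Campana and J.~Winkelmann, \emph{A Brody theorem for orbifolds}, Manuscripta Math. \textbf{128} (2009), 195--212.

\bibitem[Hay64]{Hay64}
W.~K. Hayman, \emph{Meromorphic functions}, Clarendon Press, Oxford, 1964.

\bibitem[HMPP25]{HMPP}
L.~Herr, S.~Mehidi, M.~Pieropan and T.~Poiret, \emph{Log geometry and lifting rational points}, arXiv preprint, 2025.

\bibitem[Kob98]{Kob98}
S.~Kobayashi, \emph{Hyperbolic complex spaces}, Grundlehren Math. Wiss. \textbf{318}, Springer, 1998.

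\bibitem[Rou10]{Rou10}
E.~Rousseau, \emph{Hyperbolicity of geometric orbifolds}, Trans. Amer. Math. Soc. \textbf{362} (2010), 3799--3826.

\bibitem[Roy74]{Roy74}
H.~L. Royden, \emph{The extension of regular holomorphic maps}, Proc. Amer. Math. Soc. \textbf{43} (1974), 306--310.

\end{thebibliography}

\end{document}
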